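\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prob}[equation]{P.}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\Ops}{\Omega}

\begin{document}

\title{Finding direct product decompositions with centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Wilson's theorem that a permutation group can be factored into directly indecomposable subgroups in deterministic polynomial time. In any nonabelian group, at most one module decomposition suffices to locate a proper normal subgroup containing all but one of the factors, and the algorithm recurses into that subgroup. The proof covers quotients of permutation groups with arbitrary endomorphisms as operators.
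\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every finite group is a direct product of directly indecomposable subgroups, and such a factorization is called a \emph{Remak decomposition}. When the group is given by a few generating permutations, it can have exponentially many elements and normal subgroups, so the factors cannot be found by inspection. Wilson \cite{Wilson} showed that they can nevertheless be found efficiently. We give a simpler proof of his theorem, in its most general form.

\begin{thm}[Wilson]\label{thm:main}
A Remak decomposition of a permutation group, given by generators, can be computed in deterministic polynomial time. So can a Remak $\Ops$-decomposition of a quotient of a permutation group with a given set $\Ops$ of endomorphisms as operators.
\end{thm}

Wilson's proof has an easy part and a hard part. The easy part concerns a group $G$ with trivial center. There a minimal normal subgroup lies in one Remak factor, so its centralizer is a proper subgroup containing all the others. He decomposes that centralizer recursively, with $G$ added to the operators, and keeps the pieces which split off from $G$ \cite[\S\S 5.5, 6]{Wilson}. The hard part concerns groups with a center. For these he decomposes $p$-groups of class $2$ by means of the centroid of a bilinear map. He then develops a theory of graded subgroups, group varieties, and direct chains in order to merge decompositions along the upper central series \cite[\S\S 3--5]{Wilson}.

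We show that the easy recursion works for every nonabelian group, so that the hard part can be omitted. All it needs is a replacement for the minimal normal subgroup, and the following theorem supplies one.

\begin{thm}\label{thm:N}
Let $G$ be a finite nonabelian group with center $Z$, and let $L/Z$ be a minimal normal subgroup of $G/Z$. Choose a noncentral normal subgroup $N$ of $G$ as follows.
\begin{enumerate}[(i)]
\item If $L$ is nonabelian, take $N=L$.
\item If $L$ is abelian, then $M=C_G(C_G(L))$ is a noncentral abelian normal subgroup. Write $M$ as a direct sum of indecomposable $G$-modules, and take $N$ to be any noncentral summand.
\end{enumerate}
Then whenever $G=A\times B$, at least one of $A$ and $B$ centralizes $N$.
\end{thm}

The new ingredient is case (ii). The summand $N$ need not lie in $A$ or in $B$, but it is isomorphic to a submodule of one of them, and the centralizer of a module depends only on its isomorphism type.

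The remaining ingredients have precedents. The recursion and the greedy selection of factors come from Wilson's centerless case, and abelian groups are handled as he handles them, by R\'onyai's algorithms for finite algebras \cite{Ronyai}. The test for a direct complement uses a reduction of Luks and Wright, reported in \cite[\S 4.1]{Wilson}. We finish that test by solving for a homomorphism between abelian groups, which avoids presentations. The group algorithms we cite are the standard ones of \cite{FHL,KL}, and no result of \cite{Wilson} is assumed.

For groups given by multiplication tables, Kayal and Nezhmetdinov \cite{KN} found a polynomial-time algorithm independently of Wilson, including a complement test; it was parallelized in \cite{JLVW}. Chang and Jefferson \cite{CJ} solved the easier problem in which the factors must have disjoint supports. Neither approach yields Theorem \ref{thm:main}.

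\subsection{Outline}
Section \ref{sec:background} fixes notation, lists the cited algorithms, and treats abelian groups. Section \ref{sec:dominant} holds all of the group theory: it proves Theorem \ref{thm:N} and shows how a decomposition of the resulting centralizer determines one of $G$. Section \ref{sec:algo} gives two subroutines, and Section \ref{sec:Remak} proves Theorem \ref{thm:main}. Section \ref{sec:ex} is an example. Section \ref{sec:closing} shows that, for permutation groups, the Classification of Finite Simple Groups can be avoided.

\section{Background}\label{sec:background}

All groups are finite, maps act on the right, and logarithms are to base $2$.

\subsection{Operator groups and decompositions}
An \emph{$\Ops$-group} is a group $G$ with a possibly empty set $\Ops$ acting on it by endomorphisms. We write $\Ops\cup G$ for $\Ops$ together with the conjugations by elements of $G$. Thus a normal $\Ops$-subgroup of $G$ is an $(\Ops\cup G)$-group.

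We say that $G=A\times B$ \emph{as $\Ops$-groups} if $A$ and $B$ are normal $\Ops$-subgroups, possibly trivial, with $AB=G$ and $A\cap B=1$. Then $A$ is a \emph{direct $\Ops$-factor} and $B$ is a \emph{direct $\Ops$-complement} to it. A nontrivial $\Ops$-group is \emph{$\Ops$-indecomposable} if its only direct $\Ops$-factors are $1$ and itself. A \emph{Remak $\Ops$-decomposition} of $G$ is a set of $\Ops$-indecomposable normal $\Ops$-subgroups whose internal direct product is $G$; for $G=1$ it is empty.

Note that if $G=A\times B$, then normal subgroups of $A$ are normal in $G$. Also, $A\leq P\leq G$ implies $P=A\times(B\cap P)$, by the modular law. We use the Krull--Remak--Schmidt theorem in its exchange form.

\begin{thm}[{\cite[3.3.8]{Robinson}}]\label{thm:KRS}
Let $\mathcal{R}$ be a Remak $\Ops$-decomposition of $G$, and let $G=A\times B$ as $\Ops$-groups with $A$ $\Ops$-indecomposable. Then $G=R\times B$ for some $R\in\mathcal{R}$. In particular, $R\cong G/B\cong A$ as $\Ops$-groups.
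\end{thm}

\subsection{Polynomial-time toolkit}\label{sec:tools}
An input group has the form $G=X/X_0$, where $X_0\unlhd X\leq S_n$ are given by generators. Elements of $G$ are given by coset representatives, subgroups by generators, and operators by the images of the generators. Observe that $\log|G|\leq n\log n$, and that the primes dividing $|G|$ are at most $n$. The next four problems have deterministic polynomial-time solutions.

\begin{prob}{\sc Member}\label{p:member} \cite{FHL,KL}
\begin{description}
\item[Given] a subgroup $H\leq G$ and an element $g\in G$,
\item[Return] $|H|$, whether $g\in H$, and if so a straight-line program for $g$ in the generators of $H$.
\end{description}
\end{prob}

This lets us evaluate operators and compute normal closures and commutator subgroups. We also use it to discard redundant generators, so every subgroup we store has at most $n\log n$ generators.

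\begin{prob}{\sc Normalized-Intersection} \cite[\S 6.1]{Seress}
\begin{description}
\item[Given] permutation groups $U$ and $V$ such that $U$ normalizes $V$,
\item[Return] $U\cap V$.
\end{description}
\end{prob}

\begin{prob}{\sc Normal-Centralizer} \cite[P6]{KL}
\begin{description}
\item[Given] $G$ and $N\unlhd G$,
\item[Return] $C_G(N)$.
\end{description}
\end{prob}

\begin{prob}{\sc Minimal-Normal} \cite[P11]{KL}
\begin{description}
\item[Given] $G\neq 1$,
\item[Return] a minimal normal subgroup of $G$.
\end{description}
\end{prob}

We also use linear algebra in abelian sections $\langle a_1,\dots,a_k\rangle$ of $G$. For each $i$, {\sc Member} expresses the least positive power of $a_i$ lying in $\langle a_1,\dots,a_{i-1}\rangle$ in terms of $a_1,\dots,a_{i-1}$. These $k$ relations present the abelian group, and their Smith normal form \cite{KB} gives a basis and coordinates. A homomorphism between two such groups is then an integer matrix subject to linear congruences. Commuting with an operator, or taking a prescribed value at an element, imposes further linear congruences. The Smith normal form solves such systems in polynomial time.

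\begin{thm}[R\'onyai {\cite[\S\S 2, 3, 5]{Ronyai}}]\label{thm:Ronyai}
Let an associative $\mathbb{F}_p$-algebra be given by structure constants. In deterministic time polynomial in $p$ and the dimension, one can compute its Jacobson radical and an isomorphism from the quotient by the radical to a direct sum of full matrix algebras over finite fields.
\end{thm}

The following consequence is standard.

\begin{coro}\label{coro:abelian}
A Remak $\Ops$-decomposition of an abelian $\Ops$-group $M$ can be computed in polynomial time.
\end{coro}
\begin{proof}
The Sylow subgroups are direct $\Ops$-factors, so assume that $M$ is a nontrivial $p$-group. It suffices to split $M$ or show that it is $\Ops$-indecomposable, since fewer than $\log|M|$ splits can occur.

\emph{Algorithm.} Solve linear congruences to find a basis of the ring $E=\End_{\Ops}M$. Apply Theorem \ref{thm:Ronyai} to $E/pE$, and let $\bar{E}$ be its semisimple quotient. If $\bar{E}$ is a field, report that $M$ is $\Ops$-indecomposable. Otherwise choose $f\in E$ mapping to an idempotent of $\bar{E}$ other than $0$ and $1$. Return $\ker f^{\ell}$ and $\im f^{\ell}$, where $\ell=\lceil\log|M|\rceil$.

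\emph{Correctness.} The kernel of $E\to\bar{E}$ is nilpotent. If $\bar{E}$ is a field and $e\in E$ is idempotent, then $e$ or $1-e$ lies in this kernel, so $e\in\{0,1\}$. Hence $M$ is $\Ops$-indecomposable. Otherwise $f$ is neither nilpotent nor invertible, so Fitting's lemma gives $M=\ker f^{\ell}\times\im f^{\ell}$ with both factors nontrivial.

\emph{Timing.} We have $p\leq n$ and $\dim E/pE\leq\ell^2$.
\end{proof}

\section{Dominant subgroups}\label{sec:dominant}

Our recursion passes to subgroups of the following kind.

\begin{defn}
A proper normal $\Ops$-subgroup $P$ of $G$ is \emph{dominant} if, whenever $G=A\times B$ as $\Ops$-groups, $A\leq P$ or $B\leq P$.
\end{defn}

\subsection{Proof of Theorem \ref{thm:N}}
Let $G=A\times B$.

Suppose that $L$ is nonabelian. Then $L/Z$ is not central in $G/Z$, for otherwise it would have prime order and $L$ would be abelian. So $[L,G]=[L,A][L,B]$ is not contained in $Z$, and by symmetry we may assume that $[L,A]\nleq Z$. Now $[L,A]$ is normal in $G$ and lies in $L\cap A$. The minimality of $L/Z$ gives $L=[L,A]Z\leq AZ$. Hence $B$ centralizes $L=N$.

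Suppose that $L$ is abelian. Then $L\leq C_G(L)$, so $M\leq C_G(L)$. Thus $M$ is the center of $C_G(L)$. It is therefore an abelian normal subgroup containing $L$, and so it has a noncentral summand $N$ as required.

For $a\in A$ and $b\in B$, the product $ab$ commutes with an element of $G$ if, and only if, both $a$ and $b$ do. As $M$ is a centralizer, it follows that
\[
M=(M\cap A)\times(M\cap B).
\]
Refine this to a Remak decomposition $\mathcal{R}$ of the $G$-module $M$. By Theorem \ref{thm:KRS}, $N$ is $G$-isomorphic to some $R\in\mathcal{R}$, say with $R\leq A$. Then $B$ acts trivially on $R$, and hence on $N$. \hfill$\Box$

\medskip
For a normal subgroup $N$ of an $\Ops$-group $G$, let $C_G^{\Ops}(N)$ be the largest normal $\Ops$-subgroup centralizing $N$, that is, the product of all such subgroups.

\begin{coro}\label{coro:dominant}
If $G$ is a nonabelian $\Ops$-group and $N$ is chosen as in Theorem \ref{thm:N}, ignoring the operators, then $C_G^{\Ops}(N)$ is dominant.
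\end{coro}
\begin{proof}
It is proper because $N$ is noncentral. If $G=A\times B$ as $\Ops$-groups, then one of $A$ and $B$ centralizes $N$ and so lies in $C_G^{\Ops}(N)$.
\end{proof}

\subsection{Extending a decomposition}
Any Remak $(\Ops\cup G)$-decomposition of a dominant subgroup displays all but one of the factors of $G$.

\begin{thm}\label{thm:extend}
Let $P$ be dominant in the $\Ops$-group $G$, and let $\mathcal{P}$ be a Remak $(\Ops\cup G)$-decomposition of $P$. Let $\mathcal{H}\subseteq\mathcal{P}$ be maximal such that $H=\langle\mathcal{H}\rangle$ has a direct $\Ops$-complement $K$ in $G$. Then $\mathcal{H}\cup\{K\}$ is a Remak $\Ops$-decomposition of $G$.
\end{thm}
\begin{proof}
Each member of $\mathcal{H}$ is a direct factor of $G$, so its normal subgroups are normal in $G$. Being $(\Ops\cup G)$-indecomposable, it is therefore $\Ops$-indecomposable. Also $K\neq 1$, since $H\leq P<G$.

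Suppose that $K=A\times B$ as $\Ops$-groups, with $A,B\neq 1$. Dominance applied to $G=A\times(H\times B)$ shows that $P$ contains $A$ or $B$, say $A$. By moving factors from $A$ to $B$, we may assume that $A$ is $\Ops$-indecomposable. The modular law gives
\[
P=A\times H\times(B\cap P)
\]
as $(\Ops\cup G)$-groups. By Theorem \ref{thm:KRS}, there is an $R\in\mathcal{P}$ with
\[
P=R\times H\times(B\cap P).
\]
Then $R\notin\mathcal{H}$ and $|R|=|A|$. Moreover $R\cap HB=R\cap H(B\cap P)=1$, because $R$ and $H$ lie in $P$. Hence $G=R\times H\times B$ as $\Ops$-groups, contrary to the maximality of $\mathcal{H}$.
\end{proof}

\section{Algorithms for centralizers and complements}\label{sec:algo}

\subsection{Constructing invariant centralizers}
When $\Ops$ acts by automorphisms, $C_G^{\Ops}(N)$ is just the centralizer of the $\Ops$-subgroup generated by $N$. The next lemma allows arbitrary endomorphisms.

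\begin{lemma}\label{lem:cent}
Given an $\Ops$-group $G$ and $N\unlhd G$, one can compute $C_G^{\Ops}(N)$ in polynomial time.
\end{lemma}
\begin{proof}
\emph{Algorithm.} Set $D:=C_G(N)$. While $D^{\omega}\nleq D$ for some $\omega\in\Ops$, replace $D$ by $\{d\in D: d^{\omega}\in D\}$. Return $D$.

\emph{Correctness.} At all times $D$ is normal in $G$, centralizes $N$, and contains $C_G^{\Ops}(N)$. At the end it is an $\Ops$-subgroup.

\emph{Timing.} There are at most $\log|G|$ replacements. To carry one out, write $G=X/X_0$ and $D=Y/X_0$, and consider
\[
\Gamma=\{(x,y)\in X\times X:(xX_0)^{\omega}=yX_0\}\leq S_{2n}.
\]
This group is generated by $1\times X_0$ and the pairs that specify $\omega$, and it normalizes $Y\times Y$. So {\sc Normalized-Intersection} finds $\Gamma\cap(Y\times Y)$. The first projection of that group, taken modulo $X_0$, is the new $D$.
\end{proof}

\subsection{Constructing direct complements}

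\begin{lemma}\label{lem:comp}
Given an $\Ops$-group $G$ and a normal $\Ops$-subgroup $H$, in polynomial time one can find a direct $\Ops$-complement to $H$ or determine that there is none.
\end{lemma}
\begin{proof}
\emph{Algorithm.} Compute $D=C_G^{\Ops}(H)$ and $W=H\cap D$, a central $\Ops$-subgroup of $D$. Test whether $G=HD$, and look for an $\Ops$-homomorphism $\rho:D\to W$ which is the identity on $W$. If both succeed, return $\ker\rho$. Otherwise report that no complement exists.

\emph{Correctness.} If $G=H\times K$ as $\Ops$-groups, then $K\leq D$. So $G=HD$ and $D=W\times K$, and the projection onto $W$ serves as $\rho$. Conversely, suppose that $G=HD$ and that $\rho$ exists. Then $K=\ker\rho$ is an $\Ops$-subgroup which is normal in $D$ and centralized by $H$, so it is normal in $G$. As $D=W\times K$, we get $G=HK$ and $H\cap K=W\cap K=1$.

\emph{Timing.} Lemma \ref{lem:cent} and {\sc Normalized-Intersection} give $D$ and $W$. Since $W$ is abelian, $\rho$ amounts to an $\Ops$-homomorphism of abelian groups $D/[D,D]\to W$ sending $w[D,D]$ to $w$ for each generator $w$ of $W$. This is a system of linear congruences. Finally, $d\mapsto d(d\rho)^{-1}$ is a homomorphism from $D$ onto $\ker\rho$, so it gives generators for $\ker\rho$.
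\end{proof}

\section{The Remak decomposition algorithm}\label{sec:Remak}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is the case $X_0=1$, $\Ops=\emptyset$ of the second. So let $G=X/X_0$ be an $\Ops$-group.

\emph{Algorithm.}
\begin{enumerate}[(1)]
\item If $G$ is abelian, return the decomposition of Corollary \ref{coro:abelian}.
\item Construct $N$ as in Theorem \ref{thm:N}. Use {\sc Normal-Centralizer} for $Z=C_G(G)$ and for $M$, and {\sc Minimal-Normal} in $G/Z$ for $L$. In case (ii), decompose $M$ by Corollary \ref{coro:abelian}, with the generators of $G$ as operators.
\item Compute $P=C_G^{\Ops}(N)$ by Lemma \ref{lem:cent}. Recursively find a Remak decomposition $\mathcal{P}$ of $P$, with $\Ops$ and the generators of $G$ as operators.
\item Set $\mathcal{H}:=\emptyset$ and $K:=G$. For each $R\in\mathcal{P}$ in turn, apply Lemma \ref{lem:comp} to $\langle\mathcal{H},R\rangle$. If a complement in $G$ is found, add $R$ to $\mathcal{H}$ and let $K$ be that complement. Return $\mathcal{H}\cup\{K\}$.
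\end{enumerate}

\emph{Correctness.} Let $G$ be nonabelian. By Corollary \ref{coro:dominant}, $P$ is dominant. In particular $|P|<|G|$, so by induction $\mathcal{P}$ is a Remak $(\Ops\cup G)$-decomposition of $P$. If a subset of $\mathcal{P}$ generates a direct $\Ops$-factor of $G$, then so does each of its subsets. Hence an $R$ rejected in step (4) could not be added later, and the final $\mathcal{H}$ is maximal. Theorem \ref{thm:extend} now shows that the output is a Remak $\Ops$-decomposition.

\emph{Timing.} Each call makes at most one recursive call, on a proper subgroup, so there are at most $1+\log|G|$ calls. Each call adds at most $n\log n$ operators, and all of them work with subgroups of the original group. So every call has an input of polynomial length. Apart from the recursion, a call makes $O(\log|G|)$ uses of polynomial-time subroutines.
\end{proof}

\section{An example}\label{sec:ex}

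The following run shows the purpose of case (ii) of Theorem \ref{thm:N}. Let $G=D_8\times Q_8$, where $D_8=\langle a,b\rangle$ with $a$ of order $4$, and $Q_8=\langle i,j\rangle$. Then $Z=\langle a^2,i^2\rangle$ and $G/Z$ is elementary abelian, so {\sc Minimal-Normal} may well choose the diagonal subgroup $L=\langle ai\rangle Z$. Its centralizer $\langle a\rangle\times\langle i\rangle$ contains neither factor of $G$.

The double centralizer is $M=\langle a\rangle\times\langle i\rangle$. Suppose that it is decomposed as the $G$-module $\langle ai^2\rangle\times\langle i\rangle$, and that $N=\langle ai^2\rangle$ is chosen. This subgroup lies in neither $D_8$ nor $Q_8$, but it is $G$-isomorphic to $\langle a\rangle$. Accordingly $P=C_G(N)=\langle a\rangle\times Q_8$ is dominant.

The recursive call might return $\mathcal{P}=\{\langle ai^2\rangle,\langle a^2i,j\rangle\}$. Step (4) rejects the first member, which is abelian but not central. It accepts the second, a copy of $Q_8$, and finds a complement such as $D_8$.

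\section{Closing remarks}\label{sec:closing}

Wilson's proof depends on the Classification of Finite Simple Groups through the quotient group algorithms of \cite{KL}, even when the input is a permutation group. Our recursion passes only to subgroups, and this removes the dependence.

\begin{coro}
For permutation groups, with or without operators, Theorem \ref{thm:main} can be proved without the Classification.
\end{coro}
\begin{proof}
Only {\sc Normal-Centralizer} and {\sc Minimal-Normal} are at issue. The former is now applied only to permutation groups, where it has an elementary solution \cite[\S 6.1]{Seress}. The latter is applied only to $G/Z$. Beals \cite{Beals} finds a composition series of a permutation group $G$ in deterministic polynomial time without the Classification. Let $T$ be the smallest term of that series not contained in $Z$. Then $TZ/Z$ is a simple subnormal subgroup of $G/Z$; let $V$ be its normal closure. If $TZ/Z$ is nonabelian, then $V$ is a minimal normal subgroup. Otherwise $V$ is a $p$-group, and the last nontrivial term of the series $V>[V,V]V^p>\cdots$ is an $\mathbb{F}_pG$-module. An irreducible submodule is then a minimal normal subgroup, and one can be found in time polynomial in $p$ and the size of the module's description \cite[Corollary 5.4]{Ronyai}.
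\end{proof}

We end with two comments on generality.
\begin{enumerate}
\item The main argument of \cite{Wilson} assumes that the operators are automorphisms, and \cite[\S 6.3]{Wilson} passes to endomorphisms by Fitting's lemma. For an endomorphism that is not normal, that lemma gives only a semidirect product, as a retraction of $S_3$ onto a subgroup of order $2$ shows. Lemma \ref{lem:cent} makes such a reduction unnecessary.
\item When the operators are automorphisms, {\sc Normalized-Intersection} is not needed, because the group $W$ in Lemma \ref{lem:comp} is $C_H(H)$. The tools that remain are all provided by the toolkit of \cite[\S 2.6]{Wilson}. So the proof applies in any setting where that toolkit runs in polynomial time, which is the basis of Wilson's corollary for matrix groups.
\end{enumerate}

\end{document}
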